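\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\trdeg}{tr\,deg}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Tiny powers in nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finite-dimensional commutative nilpotent algebra over an algebraically closed field $K$. How large can a subspace $V\subseteq R$ be if $v^n\ne0$ for all nonzero $v\in V$? Bergman asked whether one always has $\dim R\ge n\dim V$. We prove this for every $n$ in characteristic zero, and more generally whenever $(n-1)!$ is invertible in $K$.
\end{abstract}

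\maketitle

\section{Introduction}

Let $R$ be a finite-dimensional commutative nilpotent algebra over an algebraically closed field $K$, and let $V\subseteq R$ be a subspace none of whose nonzero elements satisfies $v^n=0$. How small can $\dim R$ be in terms of $\dim V$? Bergman asked in \cite[Question 16]{B} whether $\dim R\ge n\dim V$. He proposed this as a characteristic-free form of a conjecture made by Eggert \cite{E} in 1971, which is the case $n=\chara K$. For work on that case, where the power map is additive, see \cite{AK,Ko} and the survey in \cite{B}. For a general exponent, Bergman proved that each of the spaces $V,V^2,\dots,V^n$ has dimension at least $\dim V$, see \cite[Lemma 3]{B}. This suffices when their sum is direct. He also checked the inequality for algebras with one generator. We know of no earlier answer in characteristic zero, even for $n=2$. Our main result is the following.

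\begin{Theorem}\label{main}
Let $n\ge1$, and assume that $\chara K=0$ or $\chara K\ge n$. If $V\subseteq R$ is a subspace such that $v^n\neq0$ for all nonzero $v\in V$, then $\dim R\ge n\dim V$.
\end{Theorem}

We obtain it from a statement on the solutions of the equation $v^n=0$.

\begin{Theorem}\label{cone}
Under the same assumption on $K$, the variety $Z_n=\{v\in R\mid v^n=0\}$ has codimension at most $(\dim R)/n$ in $R$.
\end{Theorem}

Both bounds are sharp for every $n$ and every value of $\dim R$. In fact, Theorem~\ref{cone} says that among all algebras of dimension $d$, the algebra $tK[t]/(t^{d+1})$ makes $\dim Z_n$ as small as possible. For $0<\chara K<n$ we do not settle Bergman's question completely. In that range, Corollary~\ref{small} gives the inequality for certain exponents, and up to a factor less than $2$ for all of them.

Part of the proof resembles a construction of Eliahou, Herzog and Mohammadi Saem \cite{EHM}. They obtain ideals with tiny squares by adjoining to a small ideal $J$ many further generators, forming an ideal $H$, in such a way that $(J+H)^2=J^2$. A few conditions on extreme products force all the other products to be absorbed by $J^2$. A similar absorption occurs inside an arbitrary algebra $R$, with $J=(c)$ principal and with $n$th powers in place of squares. Where they have divisibility conditions, we have conditions on tangent spaces. To exploit these we use a classical device, that of differentiating a vector in the kernel of a generic form. It underlies the work of Gordan and Noether \cite{GN} on vanishing Hessians, and a version of it for spaces of matrices appears in \cite{F}. The variety $Z_n$ is usually not linear, and we shall see in Section~\ref{optimal} that its linear subspaces alone cannot account for Theorem~\ref{cone}.

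\smallskip
The following conventions hold in the whole paper. The case $n=1$ being trivial, we assume $n\ge2$. Except in Corollary~\ref{small} and in the final questions, $1,2,\dots,n-1$ are invertible in $K$. We write $A=K\oplus R$ for the local algebra with maximal ideal $R$, and we set
$$
S=\{s\in R\mid Rs=0\},\qquad \beta=\dim R-\dim Z_n .
$$
For a field $L\supseteq K$ and a $K$-vector space $U$, we put $U_L=U\otimes_KL$. A product of subspaces is the span of the products of their elements. The set of integers $i$ with $a\le i\le b$ is written $[a,b]$.

\section{Preliminaries}\label{prelim}

All our fields are infinite. Hence a polynomial identity which holds on a vector space still holds after any extension of scalars. We first record how $\beta$ will be estimated.

\begin{Lemma}\label{beta}
Let $L$ be an extension field of $K$.
\begin{enumerate}
\item[(i)] If $V\subseteq R$ is a subspace with $V\cap Z_n=\{0\}$, then $\dim V\le\beta$.
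\item[(ii)] If $U\subseteq R_L$ is a subspace with $u^n=0$ for all $u\in U$, then $\beta\le\codim U$.
\item[(iii)] Let $L$ be algebraically closed, let $a\in R_L$, and let $Y\subseteq R_L$ be an irreducible variety with $y^n\in a+S_L$ for all $y\in Y$. Then $\beta\le\codim Y+\dim S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $Z_n$ is a cone, each of its components contains $0$. The affine dimension theorem then gives (i). The dimension of $Z_n$ does not change under extension of scalars, and this gives (ii).

For (iii), let $F\colon R_L\to R_L$ be the $n$th power map, and let $e=\dim Y-\dim S$. The points $y\in R_L$ at which $F^{-1}(F(y))$ has local dimension at least $e$ form a closed set, by the upper semicontinuity of fibre dimension. This set is nonempty, because $F$ maps $Y$ into $a+S_L$. It is stable under nonzero scalars, because $F$ is homogeneous. So it contains $0$, which means that $\dim Z_n\ge e$.
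\end{proof}

By (i), Theorem~\ref{cone} implies Theorem~\ref{main}.

\smallskip
Next, let $Y\subseteq R$ be an irreducible closed subvariety, with prime ideal $I(Y)$, and let $R^*$ be the dual space of $R$. Let $L$ be the function field of $Y\times R^*$. The two projections define elements
$$
c\in R_L,\qquad \lambda\in (R^*)_L,
$$
the \emph{generic point} of $Y$ and the \emph{generic linear form}. Thus the coordinates of $c$ generate the function field $K(c)$ of $Y$, and those of $\lambda$ are algebraically independent over $K(c)$. Writing $df_y(w)$ for the derivative of a polynomial $f$ at $y$ in the direction $w$, we consider the tangent space
$$
T=\{w\in R_L\mid df_c(w)=0\ \text{ for all } f\in I(Y)\}.
$$
As $K$ is algebraically closed, $Y$ is generically smooth, and so $\dim_LT=\dim Y$.

For $w\in T$ and $\mu\in R^*$, there are $K$-derivations $D_w$ and $\partial_\mu$ of $L$ such that
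$$
D_wc=w,\quad D_w\lambda=0,\qquad\quad \partial_\mu c=0,\quad \partial_\mu\lambda=\mu .
$$
Here derivations act on coordinates. In particular, they act as derivations of the algebra $A_L$ which vanish on $A$.

Let $\tau$ be an indeterminate. For a field $\Omega\supseteq K$, we say that a curve $\gamma\in R_\Omega[\tau]$ \emph{lies on} $Y$ if $f(\gamma)=0$ for all $f\in I(Y)$.

\begin{Lemma}\label{line}
Let $v\in R_L$ be such that $c+\tau v$ lies on $Y$. Then there is a subspace $W\subseteq T$ which contains $v$ and all the $\partial_\mu v$, and which satisfies $D_wv\in W$ for all $w\in W$.
\end{Lemma}

\begin{proof}
Let $W$ consist of all $w\in R_L$ such that $df_{c+\tau v}(w)=0$ in $L[\tau]$ for all $f\in I(Y)$. Setting $\tau=0$ shows that $W\subseteq T$. Now apply $d/d\tau$, $\partial_\mu$ and $D_w$ to the identity $f(c+\tau v)=0$, the last two treating $\tau$ as a constant. We obtain
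$$
df_{c+\tau v}(v)=0,\qquad \tau\, df_{c+\tau v}(\partial_\mu v)=0,\qquad df_{c+\tau v}(w)+\tau\, df_{c+\tau v}(D_wv)=0,
$$
and the three assertions follow.
\end{proof}

\section{Conditions for tiny powers}

Let us say that $c$ \emph{absorbs} $v$ if
$$
c^{n-i}v^i=0\quad\text{ for all } i\in[1,n].
$$
In that case $(c,v)^n=(c^n)$. If these $n$ products only belong to the span of $S$, we say that $c$ absorbs $v$ \emph{modulo $S$}. The next theorem reduces absorption to conditions involving only $c^{n-1}v$ and $c^{n-2}v$. It will be used with $\Gamma=\{1\}$, and with $\Gamma=R$ for absorption modulo $S$.

\begin{Theorem}\label{conditions}
Let $Y,L,c,\lambda,T$ be as in Section~\ref{prelim}, and let $\Gamma$ be a subset of $A$. Suppose that $v\in R_L$ has the following properties:
\begin{gather}
c+\tau v\ \text{ lies on } Y,\label{c1}\\
\Gamma c^{n-1}v=0,\label{c2}\\
\lambda(\Gamma c^{n-2}vw)=0\ \text{ for every } w\in T \text{ with } \Gamma c^{n-1}w=0.\label{c3}
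\end{gather}
Then $\Gamma c^{n-i}v^i=0$ for all $i\in[1,n]$.
\end{Theorem}

\begin{proof}
Let $W$ be given by \eqref{c1} and Lemma~\ref{line}, and define $\theta\colon W\to W$ by $\theta w=D_wv$. For $w\in W$ and $j\in[0,n-1]$, set
$$
m_j(w)=c^{n-1-j}v^jw .
$$
We argue by induction, the case $i=1$ being \eqref{c2}. So let $i\in[1,n-1]$, and assume that
\begin{equation}\label{hyp}
b\,c^{n-j}v^j=0\quad\text{ for all } b\in\Gamma \text{ and } j\in[1,i].
\end{equation}
Applying $D_w$ to \eqref{hyp} gives $(n-j)\,b\,m_j(w)+j\,b\,m_{j-1}(\theta w)=0$. Both $j$ and $n-j$ are invertible in $K$. With $\alpha_j=-j/(n-j)\neq0$, we therefore have
\begin{equation}\label{shift}
b\,m_j(w)=\alpha_j\,b\,m_{j-1}(\theta w)\quad\text{ for all } b\in\Gamma,\ w\in W,\ j\in[1,i].
\end{equation}

Now let $w$ be $v$ or one of the $\partial_\mu v$. Then $\Gamma m_{i-1}(w)=0$. Indeed, for $w=v$ this is \eqref{hyp} with $j=i$, and for $w=\partial_\mu v$ it follows by applying $\partial_\mu$ to that identity and dividing by $i$. Put $w'=\theta^{i-1}w\in T$. Using \eqref{shift} repeatedly, we find
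$$
b\,m_{i-1}(w)=\alpha_{i-1}\cdots\alpha_1\,b\,c^{n-1}w',\qquad
b\,m_{i}(w)=\alpha_{i}\cdots\alpha_2\,b\,c^{n-2}vw',
$$
where the products of the $\alpha_j$ are empty if $i=1$. The first equality shows that $\Gamma c^{n-1}w'=0$. So \eqref{c3} applies to $w'$, and the second equality yields
\begin{equation}\label{lam}
\lambda\big(b\,m_i(v)\big)=0,\qquad \lambda\big(b\,m_i(\partial_\mu v)\big)=0
\end{equation}
for all $b\in\Gamma$ and $\mu\in R^*$. Finally, apply $\partial_\mu$ to the first identity in \eqref{lam}. This gives
$$
\mu\big(b\,c^{n-1-i}v^{i+1}\big)+(i+1)\,\lambda\big(b\,m_i(\partial_\mu v)\big)=0 .
$$
The second term vanishes by \eqref{lam}. Since $\mu$ is arbitrary, we get $b\,c^{n-1-i}v^{i+1}=0$, and the induction is complete.
\end{proof}

\section{The construction}\label{construction}

We now produce an element $c$ and a large space $H$ absorbed by it. Fix an irreducible component $X$ of the closed set
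$$
\mathcal X=\{y\in R\mid x^ny^n=0\ \text{ for all } x\in R\},
$$
and let $L,c,\lambda,T$ be attached to $X$ as in Section~\ref{prelim}. Thus
\begin{equation}\label{nil}
(xc)^n=0\quad\text{ for all } x\in R .
\end{equation}

We need a second variety through $c$, along which $c^n$ is constant modulo $S$. Let $\Omega$ be an algebraic closure of $L$. Let $K_0\subseteq K(c)$ be the field generated over $K$ by the coordinates of the image of $c^n$ in $(R/S)_L$, and let $K'$ be the algebraic closure of $K_0$ in $\Omega$. The polynomials over $K'$ vanishing at $c$ form a prime ideal, which defines an irreducible variety
$$
Y\subseteq R_{K'} .
$$
Since $K'(c)$ is algebraic over $K(c)$, the coordinates of $\lambda$ remain algebraically independent over it. Hence Section~\ref{prelim}, applied to the $K'$-algebra $R_{K'}$ and to $Y$, produces the field $L'=K'(c,\lambda)\supseteq L$, the same elements $c$ and $\lambda$, and a tangent space $T'\subseteq R_{L'}$ of dimension $\dim Y$.

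Choose $a\in R_{K'}$ congruent to $c^n$ modulo $S_{L'}$. The equations expressing $y^n\equiv a$ modulo $S$ have coefficients in $K'$ and hold at $c$, so they hold on $Y$. By Lemma~\ref{beta}(iii),
\begin{equation}\label{first}
\beta\le\codim T'+\dim S .
\end{equation}

\begin{Lemma}\label{curves}
Let $\gamma\in R_\Omega[\tau]$ with $\gamma(0)=c$.
\begin{enumerate}
\item[(i)] If $x^n\gamma^n=0$ for all $x\in R$, then $\gamma$ lies on $X$.
\item[(ii)] If $\gamma=c+\tau v$ and $c$ absorbs $xv$ for all $x\in R$, then $\gamma$ lies on $X$.
\item[(iii)] If $\gamma^n-c^n\in S_\Omega[\tau]$, then $\gamma$ lies on $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The polynomials over $K$ vanishing at $\gamma$ form a prime ideal. It contains the equations of $\mathcal X$, and it is contained in $I(X)$ because $\gamma(0)=c$. As $I(X)$ is a minimal prime over these equations, the two ideals coincide.

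(ii) By \eqref{nil} and the hypothesis, $x^n\gamma^n=\sum_{i=0}^n\binom ni\tau^ix^{n-i}c^{n-i}(xv)^i=0$. So (i) applies.

(iii) The hypothesis of (i) holds by \eqref{nil}. By the proof of (i), $\gamma$ and $c$ satisfy the same equations over $K$. Thus the subfields $K(\gamma)$ and $K(c)$ of $\Omega(\tau)$ both have transcendence degree $\dim X$ over $K$. Both contain $K_0$, since $\gamma^n$ and $c^n$ agree modulo $S$. Therefore
$$
\trdeg_{K'}K'(\gamma)=\dim X-\trdeg_KK_0=\trdeg_{K'}K'(c).
$$
So the prime ideals of $\gamma$ and of $c$ over $K'$ have the same dimension. The former is contained in the latter, hence they are equal.
\end{proof}

On $R_L$ we use the symmetric bilinear form
$$
\langle v,w\rangle=\lambda(c^{n-2}vw),
$$
and $\perp$ always refers to it. Note that $\langle xv,w\rangle=\langle v,xw\rangle$ for $x\in R$. For $j\ge0$, we set
$$
E_j=\{v\in R_L\mid c^jv\in S_L\},\qquad N=\{v\in R_L\mid c^{n-1}v=0\},
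$$
so that
$$
S_L=E_0\subseteq E_1\subseteq\dots\subseteq E_{n-2}\subseteq N\subseteq E_{n-1}.
$$
Further, we set
$$
P=T\cap E_{n-1},\qquad Q=RP,\qquad M=E_{n-1}\cap Q^\perp .
$$
Since $RE_{n-1}\subseteq N$, we have $Q\subseteq N$. The next two lemmas show that $M$ and $Q$ are tangent to $Y$.

\begin{Lemma}\label{M}
The element $c$ absorbs every $v\in M$ modulo $S$. Moreover $M\subseteq T'$.
\end{Lemma}

\begin{proof}
The spaces $N$ and $P+Q$ are ideals of $R_L$, hence so is
$$
H_0=N\cap(P+Q)^\perp .
$$
We first show that $c$ absorbs every $v\in H_0$, by induction on the least $k\ge0$ such that $R^kv=0$, where $R^0=A$. If $k=0$, then $v=0$. If $k>0$, then $c$ absorbs $xv$ for all $x\in R$ by the induction hypothesis, and so $c+\tau v$ lies on $X$ by Lemma~\ref{curves}(ii). Conditions \eqref{c2} and \eqref{c3} hold for $\Gamma=\{1\}$, because $v\in N$ and $T\cap N\subseteq P$. Theorem~\ref{conditions}, applied to $X$, shows that $c$ absorbs $v$.

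Now let $v\in M$. For $x\in R$ we have $xv\in N$, and $xv$ is orthogonal to $P+Q$ since $x(P+Q)\subseteq Q$. Thus $xv\in H_0$, and again $c+\tau v$ lies on $X$. For $\Gamma=R$, condition \eqref{c2} says that $v\in E_{n-1}$, and condition \eqref{c3} says that $v\in Q^\perp$. So $c$ absorbs $v$ modulo $S$ by Theorem~\ref{conditions}. It follows from Lemma~\ref{curves}(iii) that $c+\tau v$ lies on $Y$, and therefore $v\in T'$.
\end{proof}

\begin{Lemma}\label{Q}
We have $Q\subseteq T'$.
\end{Lemma}

\begin{proof}
Let $w\in P$ and $x\in R$. We must show that $xw\in T'$. Put $D=D_w$. Since $(n-1)!$ is invertible, the formula
$$
f\longmapsto\sum_{i=0}^{n-1}\frac{D^if}{i!}\,\tau^i
$$
defines a $K$-algebra homomorphism $K(c)\to L[\tau]/(\tau^n)$. It lifts to a $K$-algebra homomorphism $\varphi\colon K(c)\to L[[\tau]]$. To see this, lift the images of a separating transcendence basis of $K(c)$ over the perfect field $K$, and then apply Hensel's lemma to a primitive element.

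Applying $\varphi$ to the coordinates of $c$, we obtain a series $g=\sum g_i\tau^i\in R_L[[\tau]]$ with $g_0=c$ and $g_1=w$. Write $g^n=\sum q_i\tau^i$, so that $q_0=c^n$. We claim that
\begin{equation}\label{killed}
x^iq_i=0\quad\text{ for all } i\ge1 .
\end{equation}
We have $D(c^n)=nc^{n-1}w\in S_L$, and $S_L$ is stable under $D$. Hence $q_i=D^i(c^n)/i!$ belongs to $S_L$ for $i\in[1,n-1]$, which gives \eqref{killed} for these $i$. Applying $\varphi$ to \eqref{nil} gives $x^ng^n=0$, which covers all $i\ge n$.

The map $\sum a_i\tau^i\mapsto\sum x^ia_i\tau^i$ is a ring endomorphism of $A_L[[\tau]]$. It sends $g$ to
$$
\gamma=c+xw\,\tau+x^2g_2\,\tau^2+\cdots,
$$
which is a polynomial since $x$ is nilpotent. By \eqref{killed} we have $\gamma^n=c^n$. So $\gamma$ lies on $Y$ by Lemma~\ref{curves}(iii), and its derivative $xw$ at $\tau=0$ belongs to $T'$.
\end{proof}

From here until the end of the proof of Theorem~\ref{cone}, we extend scalars to $L'$, keeping the names $E_j,N,Q,M$ for the extended spaces. The space we have been aiming at is
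$$
H=N\cap (T')^\perp .
$$

\begin{Proposition}\label{H}
The element $c$ absorbs every $v\in H$. Consequently,
\begin{equation}\label{second}
\beta\le\codim\,(cR_{L'}+H).
\end{equation}
\end{Proposition}

\begin{proof}
Let $v\in H$. By Lemma~\ref{Q} we have $v\in N\cap Q^\perp\subseteq M$. Hence $c$ absorbs $v$ modulo $S$ by Lemma~\ref{M}, and $c+\tau v$ lies on $Y$ by Lemma~\ref{curves}(iii). Now apply Theorem~\ref{conditions} to the $K'$-algebra $R_{K'}$, the variety $Y$ and $\Gamma=\{1\}$. Conditions \eqref{c2} and \eqref{c3} hold by the definition of $H$, so $c$ absorbs $v$.

Together with \eqref{nil}, this gives $(xc+v)^n=0$ for all $x\in R_{L'}$ and $v\in H$. Thus \eqref{second} follows from Lemma~\ref{beta}(ii).
\end{proof}

If $n!$ is invertible, polarization turns the proposition into the equality of ideals $(c,H)^n=(c^n)$. So the $n$th power of $(c,H)$ is principal, however many generators $H$ contributes.

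\begin{Example}
Let $\mm=(x,y)\subset K[x,y]$, let $j\ge1$ and $R=\mm/\mm^{nj+1}$. Then $X=Y=\mm^j/\mm^{nj+1}$, and $H=N$ is spanned by the monomials of degree greater than $j$. The ideal $(c,H)$ needs $j+1$ generators, while its $n$th power needs one.
\end{Example}

\section{Bounding $\codim Z_n$}

We keep the notation of Section~\ref{construction}, and we set $e_j=\codim E_j$. Multiplication by $c$ embeds $R_{L'}/E_{j+1}$ into $R_{L'}/E_j$, with image $(cR_{L'}+E_j)/E_j$. Hence
\begin{equation}\label{layer}
\codim\,(cR_{L'}+E_j)=e_j-e_{j+1}.
\end{equation}
The bounds \eqref{first} and \eqref{second} complement each other, since a small $T'$ makes $H$ large. The next proposition makes this precise.

\begin{Proposition}\label{sum}
We have $\codim T'+\codim\,(cR_{L'}+H)\le e_{n-2}$.
\end{Proposition}

\begin{proof}
For any subspace $U\subseteq R_{L'}$, computing the rank of the pairing between $N$ and $U$ in two ways gives
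\begin{equation}\label{rank}
\dim U+\dim(N\cap U^\perp)=\dim N+\dim(U\cap N^\perp).
\end{equation}
As $Q\subseteq N$, Lemma~\ref{M} shows that $E_{n-1}\cap N^\perp\subseteq M\subseteq T'$. Using \eqref{rank} first for $U=T'$ and then for $U=E_{n-1}$, we get
\begin{align*}
\dim T'+\dim H&=\dim N+\dim(T'\cap N^\perp)\\
&\ge\dim N+\dim(E_{n-1}\cap N^\perp)\\
&=\dim E_{n-1}+\dim(N\cap E_{n-1}^\perp).
\end{align*}
Let $C=cR_{L'}+E_{n-2}$. The space $E_{n-2}$ lies in $N$ and is orthogonal to all of $R_{L'}$, so
\begin{equation}\label{EH}
E_{n-2}\subseteq H .
\end{equation}
Moreover, $\langle cx,w\rangle=\lambda(xc^{n-1}w)=0$ for $x\in R_{L'}$ and $w\in E_{n-1}$. Thus $C\subseteq E_{n-1}^\perp$, and hence $H\cap C\subseteq N\cap E_{n-1}^\perp$. It follows that
$$
\dim T'+\dim H\ge\dim E_{n-1}+\dim(H\cap C),
$$
that is, $\dim T'+\dim(C+H)\ge\dim E_{n-1}+\dim C$. By \eqref{EH} we have $C+H=cR_{L'}+H$. Passing to codimensions and using \eqref{layer}, we obtain
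$$
\codim T'+\codim\,(cR_{L'}+H)\le e_{n-1}+(e_{n-2}-e_{n-1})=e_{n-2},
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{cone}]
Adding \eqref{first} and \eqref{second} and applying Proposition~\ref{sum}, we get
$$
2\beta\le e_{n-2}+\dim S .
$$
For $0\le j\le n-3$ we have $E_j\subseteq H$ by \eqref{EH}. So \eqref{second} and \eqref{layer} give
$$
\beta\le e_j-e_{j+1}.
$$
The sum of all these inequalities is
$$
n\beta\le e_0+\dim S=\dim R .
$$
This is Theorem~\ref{cone}, and Theorem~\ref{main} follows by Lemma~\ref{beta}(i).
\end{proof}

In small characteristic, the Frobenius map lets us recover part of the statement.

\begin{Corollary}\label{small}
Let $\chara K=p>0$, let $n\ge1$ be arbitrary, and let $V\subseteq R$ be a subspace such that $v^n\ne0$ for all nonzero $v\in V$. Write $n=mp^a+r$ with $1\le m<p$ and $0\le r<p^a$. Then
$$
\dim R\ge mp^a\dim V .
$$
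Here $mp^a>n/2$, and Bergman's inequality holds if $r=0$.
\end{Corollary}

\begin{proof}
The hypothesis on $V$ also holds for the exponent $mp^a$, so we may assume $n=mp^a$. We use induction on $a$, the case $a=0$ being covered by Theorem~\ref{main}. Let $a\ge1$. The $p$th powers of the elements of $R$ form a nilpotent algebra $R^{(p)}$ of dimension $\codim Z_p$. Hence $\dim R\ge p\dim R^{(p)}$, by Theorem~\ref{cone} for the exponent $p$. The $p$th powers of the elements of $V$ form a subspace of $R^{(p)}$ of dimension $\dim V$, which satisfies the hypothesis for the exponent $mp^{a-1}$. By induction, $\dim R^{(p)}\ge mp^{a-1}\dim V$.
\end{proof}

\section{Optimality}\label{optimal}

Our bounds cannot be improved, as the algebras with one generator considered in \cite{B} show. For $R=tK[t]/(t^{d+1})$, the variety $Z_n$ is the span of the $t^i$ with $ni>d$. So $\beta=\lfloor d/n\rfloor$, and any complement $V$ of $Z_n$ satisfies the hypothesis of Theorem~\ref{main}.

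In this example $Z_n$ is a linear space, as it always is when $n=\chara K$. One might hope that in general $Z_n$ at least contains a linear space of codimension at most $(\dim R)/n$. This is false, which explains why the proof needs the variety $Y$ in addition to the space $H$.

\begin{Proposition}
Let $\chara K\ne2$. For every $k\ge2$, there is a commutative nilpotent algebra $R$ of dimension $3k$ in which every linear subspace of $Z_2$ has dimension at most $k+2$.
\end{Proposition}

\begin{proof}
Let $R=R_1\oplus R_2$ with $\dim R_1=2k$ and $\dim R_2=k$. Let $RR_2=0$, and let the product $R_1\times R_1\to R_2$ be a general symmetric bilinear map. The $3$-dimensional subspaces of $R_1$ form a Grassmannian of dimension $6k-9$, and vanishing on a given one imposes $6k$ independent linear conditions on the product. Hence a general product vanishes on none of them. If $U\subseteq Z_2$ is a linear subspace, then by polarization the product vanishes on the projection of $U$ to $R_1$. That projection therefore has dimension at most $2$, and $\dim U\le k+2$.
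\end{proof}

Theorem~\ref{main} also needs both the nilpotency of $R$ and some assumption on the field. For the former, take $V=R=K$. For the latter, let $V$ be a real Euclidean space of dimension at least $2$, and let $R=V\oplus\mathbb R s$ with $Rs=0$ and $vw=(v\cdot w)s$ for $v,w\in V$. Then $v^2\ne0$ for all nonzero $v\in V$, although $\dim R=\dim V+1$.

\medskip
Two problems remain. The first is whether Theorem~\ref{main} holds for all $n$ when $0<\chara K<n$. The smallest case not covered by Corollary~\ref{small} is $n=3$ in characteristic $2$. Our argument uses the characteristic only in \eqref{shift} and the division by $i$ which follows it, and in the Taylor expansion of Lemma~\ref{Q}.

The second concerns the other components of $Z_n$. Theorem~\ref{cone} provides one irreducible component of codimension at most $(\dim R)/n$. Does every component satisfy this bound?

\end{document}
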